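\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{enumitem}

\title[Indices in exact covers of groups]{Size and Divisibility of the Indices in Exact Covers of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{disjoint covering systems, coset partitions, exact covers, Mycielski function, Mirsky--Newman theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
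\newcommand{\bz}{\mathbf{0}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\begin{abstract}
We prove that if \(k\) cosets cover every element of an arbitrary group exactly \(m\) times, and \(N\) is the least common multiple of their indices, then \(k\ge m+c\sum_p\nu_p(N)(p-1)\) for an absolute constant \(c>0\). For solvable groups we obtain \(c=1\), as conjectured by Sun. We also prove the conjecture of Bar\'at and Varj\'u that every modulus of an infinite disjoint covering system divides another one, and we determine the infinite finitely generated abelian groups in which the Mirsky--Newman theorem holds. It fails in \(\Z^2\).
\end{abstract}
\maketitle

\section{Introduction}

A family \((A_i)\) of left cosets \(A_i=a_iH_i\) of finite-index subgroups of a group \(G\) is an \emph{exact \(m\)-cover} if each element of \(G\) belongs to exactly \(m\ge1\) of its members. We call \(n_i:=[G:H_i]\) the \emph{index} of \(A_i\). An exact \(1\)-cover is a \emph{coset partition}. For \(G=\Z\) it is a \emph{disjoint covering system} (DCS), and the indices are its moduli.

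Two classical theorems constrain the moduli of a finite DCS. One says that few classes force small moduli, and the other that the largest modulus is repeated. Hashimoto \cite{Hashimoto} recently linked the two phenomena: if only the largest modulus is repeated and no modulus equals \(2\), then the moduli are bounded in terms of the number of repetitions. Here we ask how far each of the two theorems extends beyond finite systems in \(\Z\).

The first is stated in terms of the \emph{Mycielski function}
\[
f(n):=\sum_{p\text{ prime}}\nu_p(n)(p-1),
\]
where \(\nu_p\) is the \(p\)-adic valuation. This function is completely additive, and \(\log_2n\le f(n)\le n-1\). Mycielski conjectured \cite{MS} that \(k\ge1+f(n_i)\) for every partition of an abelian group into \(k\) cosets, and Zn\'am \cite{Znam66} proved this for \(\Z\). Korec \cite{Korec} showed that, when the \(H_i\) are normal, \(n_i\) may be replaced by
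\[
N:=\lcm(n_1,\dots,n_k).
\]
Berger, Felzenbaum, and Fraenkel \cite{BFF88} obtained the bound for a single index in finite solvable groups, and Lettl and Sun \cite{LS} obtained it for irredundant covers of abelian groups. For exact \(m\)-covers, Sun \cite{Sun01} proved \(k\ge m+f(N)\) when the \(H_i\) are subnormal, and \(k\ge m+f(n_i)\) when \(G/(H_i)_G\) is solvable, where \((H_i)_G\) is the normal core. He conjectured that \(k\ge m+f(N)\) whenever all the groups \(G/(H_i)_G\) are solvable.

Our main result proves this conjecture. It also shows that, up to an absolute constant, no hypothesis on the group or the subgroups is needed.

\begin{theorem}\label{thm:main}
There is an absolute constant \(c>0\) with the following property. Let \((a_iH_i)_{i=1}^k\) be an exact \(m\)-cover of a group \(G\), and let \(N\) be the least common multiple of its indices.
\begin{enumerate}[label=(\roman*)]
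\item We have \(k\ge m+c\,f(N)\). In particular, \(N\le 2^{(k-m)/c}\).
\item If every \(G/(H_i)_G\) is solvable, then \(k\ge m+f(N)\).
\end{enumerate}
\end{theorem}

Equality in (ii) occurs in \(\Z\) for all \(m\) and \(N\): split one class at a time along the prime factors of \(N\), and add \(m-1\) copies of \(\Z\). Part (i) is the only result of this paper that uses the classification of finite simple groups.

\begin{remark}\label{rem:compare}
For irredundant covers of arbitrary groups, Tomkinson \cite{Tomkinson} proved that \([G:\bigcap_iH_i]\le k!\), whence \(N\le k!\). Sambale \cite{Sambale} recently proved that each single index is at most \(2^{k-1}\). Neither bound gives \(f(n_i)=O(k)\) or an exponential bound for \(N\).

One cannot replace \(N\) by \([G:\bigcap_iH_i]\) in Theorem~\ref{thm:main}. Indeed, a transitive group of degree \(k\) is partitioned by the \(k\) cosets \(\{g:g(b)=1\}\), \(1\le b\le k\), and their subgroups intersect trivially. The symmetric groups would then violate (i), and the groups \(\mathrm{AGL}_1(p)\), \(p\ge3\), would violate (ii).
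\end{remark}

The second classical theorem is due to Mirsky, Newman, Davenport, and Rado. Newman \cite{Newman} and Zn\'am \cite{Znam69} sharpened it: the largest modulus \(n>1\) of a finite DCS occurs at least \(P(n)\) times, where \(P(n)\) is the least prime factor of \(n\). An infinite DCS has no largest modulus, and Bar\'at and Varj\'u \cite{BV} conjectured instead that each of its moduli divides another one. They proved this for moduli with at most two distinct prime factors, and in some further cases when \(\sum_i1/n_i=1\). We prove the conjecture with the Newman--Zn\'am multiplicity.

\begin{theorem}\label{thm:BV}
In every exact \(m\)-cover of \(\Z\), finite or infinite, each modulus \(n>1\) divides \(n_j\) for at least \(P(n)\) values of \(j\).
\end{theorem}

Sun \cite{Sun04} conjectured that the Newman--Zn\'am bound holds for the largest index in every finite exact \(m\)-cover by cosets of subnormal subgroups. Our last result shows that this fails already for abelian groups.

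\begin{theorem}\label{thm:abelian}
For an infinite finitely generated abelian group \(G\), the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item \(G\cong\Z\times F\), where \(F\) is trivial or has prime-power order.
\item The conclusion of Theorem~\ref{thm:BV} holds for the indices of every exact \(m\)-cover of \(G\).
\item In every finite coset partition of \(G\) with at least two parts, the largest index is repeated.
\end{enumerate}
Moreover, \(\Z^2\) has an infinite coset partition in which no index divides another.
\end{theorem}

\section{Scales and a counting inequality}\label{sec:scales}

This section reduces Theorem~\ref{thm:main} to a statement about simple groups. The use of Hall's marriage theorem follows Tarsi's lemma on minimal unsatisfiable formulas \cite{AL}; see also Simpson \cite{Simpson} for a related count in \(\Z\). Those arguments take place in a product space. A subnormal series has no product structure, and we use the exactness of the cover in its place.

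\subsection{Scales and local subgroups}

\begin{definition}\label{def:scale}
Let \(T\) be a finite group. Let \(\delta\) assign a nonnegative integer, the \emph{depth}, to each subgroup of \(T\), with \(\delta(T)=0\). The depth of a left coset \(gH\) is \(\delta(H)\). Let \(V_s\) be the real span of the indicator functions of the left cosets of depth at most \(s\).

For a positive integer \(w\), we call \(\delta\) a \emph{scale of width \(w\)} if the following holds for every integer \(s\ge0\). Let \(h\in V_s\) be nonnegative and not identically zero. Let \(\mathcal C\) be a finite family of left cosets such that, for every integer \(u\ge s\), at most \(w(u-s)\) members have depth at most \(u\). Then \(h(y)>0\) for some \(y\) lying in no member of \(\mathcal C\).
\end{definition}

The case \(u=s\) says that every member of \(\mathcal C\) has depth greater than \(s\).

For the rest of this section, \((A_i)_{i=1}^k\) is an exact \(m\)-cover of a finite group \(G\). We fix a series
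\[
G=G_0\trianglerighteq G_1\trianglerighteq\cdots\trianglerighteq G_L=1,
\qquad T_\ell:=G_{\ell-1}/G_\ell,
\]
and a scale \(\delta_\ell\) of width \(w_\ell\) on each \(T_\ell\). The \emph{local subgroups} of \(H_i\) are
\[
H_{i\ell}:=(H_i\cap G_{\ell-1})G_\ell/G_\ell\le T_\ell.
\]
Since \(|H_{i\ell}|=[H_i\cap G_{\ell-1}:H_i\cap G_\ell]\), we have
\begin{equation}\label{eq:index}
n_i=\prod_{\ell=1}^L[T_\ell:H_{i\ell}].
\end{equation}

Put \(\delta_{i\ell}:=\delta_\ell(H_{i\ell})\), \(t_\ell:=\max_i\delta_{i\ell}\) and \(\bt:=(t_\ell)\). For an integer vector \(\bs\) with \(\bz\le\bs\le\bt\) coordinatewise, define
\[
I(\bs):=\{i:\delta_{i\ell}>s_\ell\text{ for some }\ell\},
\qquad
W(\bs):=\sum_\ell w_\ell(t_\ell-s_\ell).
\]
A \emph{slot above \(\bs\)} is a triple of integers \((\ell,u,v)\) with \(s_\ell<u\le t_\ell\) and \(1\le v\le w_\ell\). It is \emph{adjacent} to \(i\) if \(u\le\delta_{i\ell}\). A set \(J\subseteq\{1,\dots,k\}\) is \emph{matchable above \(\bs\)} if its elements can be assigned distinct adjacent slots above \(\bs\).

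\subsection{Avoiding a matchable family}

\begin{lemma}\label{lem:avoid}
Let \(J\) be matchable above \(\bs\). Let \(\Phi\) be a nonnegative function on \(G\), not identically zero, which is a linear combination of the constant \(1\) and the functions \(\one_{A_i}\), \(i\notin I(\bs)\). Then \(\Phi(x)>0\) for some \(x\notin\bigcup_{i\in J}A_i\).
\end{lemma}

\begin{proof}
Fix a matching, and let \(J_\ell\) be the set of those \(i\in J\) whose slot has first entry \(\ell\). We construct cosets \(G=X_0\supseteq X_1\supseteq\cdots\supseteq X_L\), where \(X_\ell\) is a left coset of \(G_\ell\) on which \(\Phi\) is not identically zero, and \(X_\ell\cap A_i=\emptyset\) for \(i\in J_\ell\). The single element of \(X_L\) is then the required \(x\).

Suppose that \(X_{\ell-1}=zG_{\ell-1}\) has been found. It is the disjoint union of the sets \(zy\), \(y\in T_\ell\). For any \(i\), the set \(z^{-1}A_i\cap G_{\ell-1}\) is empty or a left coset of \(H_i\cap G_{\ell-1}\). Hence the function \(y\mapsto|A_i\cap zy|\) is either zero or a positive multiple of \(\one_{C_i}\), where \(C_i\) is a left coset of \(H_{i\ell}\).

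If \(i\notin I(\bs)\), then \(\delta_{i\ell}\le s_\ell\). Therefore
\[
h(y):=\sum_{x\in zy}\Phi(x)
\]
belongs to the space \(V_{s_\ell}\) of the scale \(\delta_\ell\). It is nonnegative and not identically zero. An element \(i\in J_\ell\) with \(\delta_{i\ell}\le u\) has a slot with second entry in \((s_\ell,u]\), so there are at most \(w_\ell(u-s_\ell)\) such elements. Apply Definition~\ref{def:scale} to the cosets \(C_i\) for which \(i\in J_\ell\) and \(A_i\) meets \(X_{\ell-1}\). We obtain \(y\) outside all of them with \(h(y)>0\), and we take \(X_\ell:=zy\).
\end{proof}

\subsection{The counting inequality}

\begin{proposition}\label{prop:count}
We have \(|I(\bs)|>W(\bs)\) for every \(\bs\ne\bt\). Moreover,
\[
k\ \ge\ m+\sum_{\ell=1}^Lw_\ell t_\ell.
\]
\end{proposition}

\begin{proof}
For \(J\subseteq\{1,\dots,k\}\), let \(\bs^J\) be the coordinatewise maximum of \(\bs\) and the vectors \((\delta_{i\ell})_\ell\), \(i\in J\). Then \(I(\bs^J)\subseteq I(\bs)\setminus J\), and exactly \(W(\bs)-W(\bs^J)\) slots above \(\bs\) are adjacent to some element of \(J\). Note also that \(|I(\bt)|=W(\bt)=0\).

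Suppose the first assertion fails, and choose a maximal \(\bs\ne\bt\) with \(|I(\bs)|\le W(\bs)\). If \(\emptyset\ne J\subseteq I(\bs)\), then \(\bs^J\ne\bs\), so \(|I(\bs^J)|\ge W(\bs^J)\). Thus
\[
|J|\le|I(\bs)|-|I(\bs^J)|\le W(\bs)-W(\bs^J).
\]
By Hall's theorem, \(I(\bs)\) is matchable above \(\bs\). It is nonempty because \(\bs\ne\bt\). Since the cover is exact,
\[
\Phi:=\sum_{i\in I(\bs)}\one_{A_i}=m-\sum_{i\notin I(\bs)}\one_{A_i}.
\]
Lemma~\ref{lem:avoid} now gives a point outside \(\bigcup_{i\in I(\bs)}A_i\) at which \(\Phi\) is positive, which is absurd.

For the second assertion, suppose that \(k\le m-1+W(\bz)\). By the first assertion, every \(J\subseteq\{1,\dots,k\}\) satisfies
\[
|J|\le k-|I(\bz^J)|\le m-1+W(\bz)-W(\bz^J).
\]
By the defect form of Hall's theorem, some set containing all but at most \(m-1\) elements of \(\{1,\dots,k\}\) is matchable above \(\bz\). Lemma~\ref{lem:avoid} with \(\Phi=1\) gives a point covered at most \(m-1\) times, a contradiction.
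\end{proof}

We say that a scale of width \(w\) on \(T\) has \emph{cost at most \(K\)} if
\[
f\bigl(\lcm\{[T:H]:\delta(H)\le t\}\bigr)\le Kwt\qquad\text{for every integer }t\ge0.
\]

\begin{corollary}\label{cor:cost}
If every \(\delta_\ell\) has cost at most \(K\), then \(k\ge m+f(N)/K\).
\end{corollary}

\begin{proof}
By \eqref{eq:index}, \(N\) divides \(\prod_\ell\lcm_i[T_\ell:H_{i\ell}]\). Hence \(f(N)\le K\sum_\ell w_\ell t_\ell\le K(k-m)\).
\end{proof}

\section{Main Result}\label{sec:main}

It remains to construct, on every finite simple group, a scale whose cost is bounded by an absolute constant. Outside the alternating groups, a scale with one positive depth suffices. For \(\Alt(n)\) that scale loses a factor of order \(n/\log n\), and we need a finer one. All implied constants in this section are absolute.

\subsection{Groups that are not alternating}

For a nontrivial finite group \(T\), let \(\mu(T)\) be the least index of a proper subgroup.

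\begin{lemma}\label{lem:coarse}
Giving depth \(1\) to every proper subgroup of \(T\) defines a scale of width \(\mu(T)-1\) and cost at most \(f(|T|)/(\mu(T)-1)\).
\end{lemma}

\begin{proof}
If \(s\ge1\), the family \(\mathcal C\) in Definition~\ref{def:scale} is empty. If \(s=0\), then \(h\) is a positive constant, and \(\mathcal C\) consists of at most \(\mu(T)-1\) cosets of size at most \(|T|/\mu(T)\). These do not cover \(T\). The bound on the cost holds because every index divides \(|T|\).
\end{proof}

\begin{lemma}\label{lem:lie}
If \(T\) is a finite simple group that is not alternating, then \(f(|T|)\ll\mu(T)\).
\end{lemma}

\begin{proof}
This is clear for cyclic groups, and we may disregard the sporadic groups and the Tits group. So let \(T\) be of Lie type, with parameter \(q\) in the standard notation, and let \(r\) be the rank of the ambient algebraic group. The values of \(\mu(T)\) are listed in \cite[Table~4]{GMPS}, and in every case \(\mu(T)\gg q^r\). We show that \(f(|T|)\ll q^r\).

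If \(T\) is linear or unitary, then \(|T|\) divides \(q^{r^2}\prod_{j=2}^{r+1}(q^j-\epsilon^j)\) with \(\epsilon=\pm1\). Taking out the factor \(q-\epsilon\) gives \(f(q^j-\epsilon^j)\ll q^{j-1}\). If \(T\) is symplectic or orthogonal, then \(|T|\) divides \(q^{r^2}\prod_{j=1}^r(q^j-1)(q^j+1)\). In both cases
\[
f(|T|)\ll r^2q+\sum_{j=1}^rq^j\ll q^r.
\]
In the ten exceptional families, the order formulas show that \(|T|\) divides a product of boundedly many factors, each equal to \(q\) or to the value at \(q\) of a cyclotomic polynomial of degree at most \(r\). Each factor is \(O(q^r)\), and the claim follows.
\end{proof}

\subsection{Nonnegative functions of low degree}

Let \(U_s\) be the span of the indicator functions of the sets \(\{g\in\Alt(n):g|_\Gamma=\gamma\}\), where \(\Gamma\) is an \(s\)-subset of \(\{1,\dots,n\}\) and \(\gamma\) is an injection of \(\Gamma\) into \(\{1,\dots,n\}\). For \(X\subseteq\Alt(n)\), write \(h(X):=\sum_{g\in X}h(g)\). The next lemma says that a nonnegative member of \(U_s\) cannot concentrate on a condition involving more than \(s\) points. The alternating sums in its proof are standard in the theory of designs.

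\begin{lemma}\label{lem:mass}
Let \(h\in U_s\) be nonnegative, with \(h(\Alt(n))=1\).
\begin{enumerate}[label=(\roman*)]
\item If \(C\) is a left coset of a subgroup of index \(d\), then \(h(C)\le n^{2s}/d\).
\item Let \(s<t\le n/4\), let \(\Delta\) and \(B_0\) be \(t\)-sets, and put \(X:=\{g:g\Delta=B_0\}\). Then \(h(X)\le1/(n-t)\). If \(t\ge s+2\), then \(h(X)\le\binom{n-t}{2}^{-1}\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let \(e_1,\dots,e_D\) be an orthonormal basis of \(U_s\) for the counting measure, so that \(D\le n^{2s}\). Since \(U_s\) is invariant under left translations, \(\sum_je_j(g)^2\) is independent of \(g\), and hence equals \(D/|\Alt(n)|\). By the Cauchy--Schwarz inequality,
\[
(\max h)^2\le\frac{D}{|\Alt(n)|}\sum_gh(g)^2\le\frac{D}{|\Alt(n)|}\max h.
\]
Thus \(h(C)\le|C|\max h\le D/d\).

(ii) For a \(t\)-set \(B\), put \(\varphi(B):=h(\{g:g\Delta=B\})\ge0\). Let \(M_j\) be the sum of \(\varphi(B)\) over the sets \(B\) with \(|B\setminus B_0|=j\). Then \(M_0=h(X)\) and \(\sum_{j=0}^tM_j=1\).

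Fix an injection \(\iota\) of \(B_0\) into its complement, and put \(B_E:=(B_0\setminus E)\cup\iota(E)\) for \(E\subseteq B_0\). We claim that \(\varphi(B_E)\) is a polynomial of degree at most \(s\) in the indicator vector of \(E\). By linearity, it is enough to check this for the number of even permutations \(g\) with \(g|_\Gamma=\gamma\) and \(g\Delta=B_E\). Put \(e:=|\Gamma\cap\Delta|\). Since \(n-t-s\ge2\), this number is
\[
\tfrac12(t-e)!\,(n-t-s+e)!\quad\text{if }B_E\cap\gamma(\Gamma)=\gamma(\Gamma\cap\Delta),
\]
and zero otherwise. The condition prescribes which of \(s\) given points lie in \(B_E\), and for each point this depends on at most one coordinate of the indicator vector. The claim follows.

The alternating sum over \(\{0,1\}^t\) of a polynomial of degree less than \(t\) vanishes. Hence
\[
\sum_{E\subseteq B_0}(-1)^{|E|}Q(|E|)\varphi(B_E)=0
\]
for every polynomial \(Q\) of degree less than \(t-s\). Averaging over \(\iota\) gives
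\begin{equation}\label{eq:radial}
\sum_{j=0}^t(-1)^jQ(j)\binom{n-t}{j}^{-1}M_j=0.
\end{equation}
Since \(n\ge4t\), we have \(\binom{n-t}{j+1}\ge2\binom{n-t}{j}\) for \(0\le j<t\). Taking \(Q=1\) in \eqref{eq:radial} therefore gives \(M_0\le1/(n-t)\). If \(t\ge s+2\), we may take \(Q(j)=1-j\), which gives
\[
M_0\le\sum_{j=2}^t(j-1)\binom{n-t}{j}^{-1}M_j
\le\binom{n-t}{2}^{-1}\sum_{j=2}^t\frac{j-1}{2^{j-2}}M_j\le\binom{n-t}{2}^{-1}.\qedhere
\]
\end{proof}

\subsection{A scale on the alternating groups}

Write \(\Alt(n)_{(\Delta)}\) and \(\Alt(n)_{\{\Delta\}}\) for the pointwise and setwise stabilizers of \(\Delta\). We use the following case of \cite[Theorem~5.2A]{DM}: if \(n\) is sufficiently large and \(H\le\Alt(n)\) has index less than \(\binom{n}{\lfloor n/4\rfloor}\), then
\begin{equation}\label{eq:DM}
\Alt(n)_{(\Delta)}\le H\le\Alt(n)_{\{\Delta\}}\qquad\text{for some }\Delta\text{ with }|\Delta|<\lfloor n/4\rfloor.
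\end{equation}

\begin{proposition}\label{prop:alt}
Put \(w:=\lfloor n/4\rfloor\) and \(\tau:=\lfloor n/(10\log n)\rfloor\). For \(H\le\Alt(n)\), define
\[
\delta(H):=\min\Bigl(\tau,\ \min\{|\Gamma|:\Alt(n)_{(\Gamma)}\le H\}\Bigr).
\]
If \(n\) is sufficiently large, then \(\delta\) is a scale of width \(w\) and cost \(O(1)\).
\end{proposition}

\begin{proof}
Let \(s\), \(h\) and \(\mathcal C\) be as in Definition~\ref{def:scale}, with \(h(\Alt(n))=1\). We may assume \(s<\tau\), since otherwise \(\mathcal C\) is empty. A subgroup of depth at most \(s\) then contains the pointwise stabilizer of an \(s\)-set, so \(V_s\subseteq U_s\).

Let \(C=gH\in\mathcal C\). We claim that
\begin{equation}\label{eq:small}
h(C)\le\frac2n,\qquad\text{and}\qquad h(C)\le\frac4{n^2}\quad\text{if }\delta(H)\ge s+2.
\end{equation}
Suppose first that \(H\) has index at least \(\binom nw\). Since \(\binom nw\ge4^w\ge2^{n/2-2}\) and \(n^{2s}\le e^{n/5}\), Lemma~\ref{lem:mass}(i) gives \(h(C)\le4e^{n/5}2^{-n/2}\). This is at most \(4/n^2\) for large \(n\).

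Otherwise, choose \(\Delta\) as in \eqref{eq:DM} and put \(t:=|\Delta|\). The first inclusion gives \(t\ge\delta(H)>s\), and the second shows that every element of \(C\) maps \(\Delta\) onto \(g\Delta\). Since \(n-t>3n/4\), Lemma~\ref{lem:mass}(ii) gives \eqref{eq:small} for large \(n\).

The family \(\mathcal C\) has at most \(w\) members of depth \(s+1\), and at most \(w\tau\) members in all. Therefore
\[
\sum_{C\in\mathcal C}h(C)\le\frac{2w}{n}+\frac{4w\tau}{n^2}\le\frac12+\frac\tau n<1.
\]
So \(h\) is positive at a point outside every member of \(\mathcal C\), and \(\delta\) is a scale.

It remains to bound the cost. If \(t<\tau\), the index of every subgroup of depth at most \(t\) divides \(n!/(n-t)!\), and \(f(n!/(n-t)!)\le nt\ll wt\). If \(t\ge\tau\), every index divides \(n!\). The inequality \(\nu_p(n!)\le n/(p-1)\) and Chebyshev's estimate then give
\[
f(n!)\le n\,\pi(n)\ll\frac{n^2}{\log n}\ll wt.\qedhere
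\]
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The normal subgroup \(\bigcap_i(H_i)_G\) has finite index, and factoring it out changes neither \(k\), \(m\), nor the indices. We may therefore assume that \(G\) is finite and embeds in \(\prod_iG/(H_i)_G\). Fix a composition series of \(G\).

In case (ii), \(G\) is solvable, so every factor has prime order. Lemma~\ref{lem:coarse} gives a scale of cost at most \(1\) on each factor, and Corollary~\ref{cor:cost} gives \(k\ge m+f(N)\).

In general, use Proposition~\ref{prop:alt} for the sufficiently large alternating factors, and Lemma~\ref{lem:coarse} for all the others. Only finitely many alternating groups are of the second kind. By Lemma~\ref{lem:lie}, all these scales have cost at most an absolute constant \(K\). Corollary~\ref{cor:cost} gives (i) with \(c=1/K\).
\end{proof}

\section{Repetition and divisibility of indices}

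\subsection{Infinite covers}

The Newman--Zn\'am theorem can be proved by examining a finite box \cite{BFF86}. For an infinite cover, the corresponding box lies in the profinite completion, which need not be covered. However, some translate of the box is covered, and this is enough. Theorem~\ref{thm:BV} is the case of the next proposition in which \(F\) is trivial.

\begin{proposition}\label{prop:divide}
Let \(G=\Z\times F\), where \(F\) is trivial or an abelian group of prime-power order. Let \((A_j)\) be an exact \(m\)-cover of \(G\), finite or infinite, and suppose that \(n:=n_1>1\). Then \(J:=\{j:n\mid n_j\}\) has at least \(P(n)\) elements.
\end{proposition}

\begin{proof}
Let \(\widehat G=\prod_q\widehat G_q\) be the profinite completion of \(G\), written as the product of its pro-\(q\) parts. The closure \(\widehat A_j\) of \(A_j\) is open and meets \(G\) in \(A_j\). It is a product of cosets of index \(q^{\nu_q(n_j)}\) in the groups \(\widehat G_q\). Since \(G\) is dense, no point lies in more than \(m\) of the \(\widehat A_j\). Hence the set \(\Omega\) of points lying in exactly \(m\) of them is open and dense.

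Write \(n=\prod q^{a_q}\), and fix a prime \(p\mid n\), taking the prime divisor of \(|F|\) if it divides \(n\). For each \(q\mid n\), let \(R_q\) be a set of coset representatives of \(q^{a_q}\widehat G_q\) in \(\widehat G_q\). For \(q\ne p\) we identify \(R_q\) with \(\Z/q^{a_q}\Z\). Let \(Y\subseteq\widehat G\) be the product of the sets \(R_q\) with \(q\ne p\). A finite intersection of dense open sets is nonempty, so there is an \(x\) with \(x+R_p+Y\subseteq\Omega\). Define
\[
g_j(y):=|\{r\in R_p:x+r+y\in\widehat A_j\}|\quad(y\in Y),
\qquad M:=|R_p|/p^{a_p}.
\]
Only finitely many \(g_j\) are nonzero, and
\begin{equation}\label{eq:total}
\sum_jg_j(y)=m|R_p|\equiv0\pmod{pM}\qquad(y\in Y).
\end{equation}

For \(b\le a_p\), a coset of index \(p^b\) in \(\widehat G_p\) contains exactly \(|R_p|/p^b\) points of any translate of \(R_p\). A coset of larger index lies in one of index \(p^{a_p}\). We deduce the following.
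\begin{enumerate}[label=(\arabic*)]
\item If \(\nu_p(n_j)<a_p\), then every value of \(g_j\) is divisible by \(pM\).
\item If \(\nu_q(n_j)<a_q\) for some \(q\ne p\), then \(g_j\) is invariant under the subgroup of order \(q\) of \(\Z/q^{a_q}\Z\).
\item If \(j\in J\), then \(g_j\) vanishes outside a single point \(y_j\), and \(g_j(y_j)\le M\). Moreover, \(g_1(y_1)=M\).
\end{enumerate}

Suppose that \(|J|<P(n)\). For each \(q\ne p\) dividing \(n\), there are \(q-1\) elements of order \(q\) in \(\Z/q^{a_q}\Z\), while \(|J\setminus\{1\}|\le q-2\). So we can choose one of them, \(z_q\), such that \(y_1+z_q\) differs from every \(y_j\), \(j\in J\), in the \(q\)-coordinate.

Take the alternating sum of \eqref{eq:total} over the points \(y_1+\sum_q\epsilon_qz_q\), where \(\epsilon_q\in\{0,1\}\). By (1) and (2), the terms with \(j\notin J\) contribute \(0\) modulo \(pM\). The terms with \(j\in J\) contribute only at \(y_1\). Hence \(pM\) divides \(\sum_{j\in J}g_j(y_1)\). By (3), this sum lies between \(M\) and \((p-1)M\), a contradiction.
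\end{proof}

\subsection{Partitions with one singleton}

We now turn a signed relation between cosets into a partition by adding coordinates. Gruslys, Leader, and Tan \cite{GLT} used additional dimensions for a similar purpose in translational tilings.

\begin{lemma}\label{lem:singleton}
Let \(S\) be a finite abelian group. Let \(K_1=\{0\}\), let \(K_2,\dots,K_u\) be nontrivial subgroups, not necessarily distinct, and suppose that \(\sum_{i=1}^u\epsilon_i\one_{K_i}=0\) with \(\epsilon_i=\pm1\). If \(D=D_0\times\cdots\times D_u\) is a product of nontrivial finite abelian groups, then \(S\times D\) has a coset partition with exactly one singleton.
\end{lemma}

\begin{proof}
Let \(e_0,\dots,e_u\) be the standard basis of \(\F_2^{u+1}\), which we regard as the vertex set of a cube. Put \(v_i:=e_i\) if \(\epsilon_i=1\), and \(v_i:=e_0+e_i\) if \(\epsilon_i=-1\). Define
\[
\rho:D\to\F_2^{u+1},\qquad\rho(z):=v_1+\sum_{j:\,z_j\ne0}e_j.
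\]
Then \(\rho^{-1}(v_1)=\{0\}\), and the preimage of an edge in direction \(e_j\) is a union of cosets of \(D_j\).

Take as parts the cosets \(K_i\times\{z\}\) with \(\rho(z)=v_i\). They are disjoint because the \(v_i\) are distinct, and exactly one is a singleton. Over a point \(x\in S\), they cover the preimage of \(E_x:=\{v_i:x\in K_i\}\). It suffices to find a perfect matching of the cube with \(E_x\) removed, since the rest of \(\{x\}\times D\) is then a disjoint union of cosets of the groups \(D_j\).

By the signed relation, the elements \(i\) with \(x\in K_i\) split into pairs \((i,j)\) with \(\epsilon_i=1\) and \(\epsilon_j=-1\). Start with all the edges in direction \(e_0\). For each pair, delete the three edges through \(e_i\), \(e_j\) and \(e_i+e_j\), and insert
\[
\{e_j,\ e_i+e_j\}\qquad\text{and}\qquad\{e_0+e_i,\ e_0+e_i+e_j\}.
\]
This leaves exactly \(v_i\) and \(v_j\) unmatched. Different pairs involve different edges, so we obtain the required matching.
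\end{proof}

\begin{corollary}\label{cor:block}
For any distinct primes \(p,q\), there is an integer \(u\) such that, for all primes \(r_0,\dots,r_u\), the group
\begin{equation}\label{eq:block}
\F_p^2\times\F_q^2\times\F_{r_0}\times\cdots\times\F_{r_u}
\end{equation}
has a coset partition with exactly one singleton.
\end{corollary}

\begin{proof}
Let \(S:=\F_p^2\times\F_q^2\). Summing over the \(p+1\) subgroups \(K\) of order \(p\) gives
\[
p\,\one_{\{0\}}=\sum_K\one_K-\one_{\F_p^2\times\{0\}},
\]
and likewise for \(q\). Since \(p\) and \(q\) are coprime, \(\one_{\{0\}}\) is an integer combination of indicator functions of nontrivial subgroups. Apply Lemma~\ref{lem:singleton}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Proposition~\ref{prop:divide} shows that (a) implies (b), and clearly (b) implies (c). If (a) fails, then \(G\) has rank at least \(2\), or the order of its torsion subgroup has two distinct prime factors. In either case \(G\) maps onto \(\F_p^2\) and onto \(\F_q^2\) for two distinct primes \(p,q\). It also maps onto \(\F_r\) for every prime \(r\). Thus it maps onto a group \eqref{eq:block} in which all the primes are distinct. Pulling back the partition of Corollary~\ref{cor:block} shows that (c) fails.

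For the last assertion, choose quotients of \(\Z^2\) of the form \eqref{eq:block} with pairwise coprime orders \(N_1,N_2,\dots\). For each \(t\), we obtain a finite coset partition \(\mathcal P_t\) of \(\Z^2\) in which one part has index \(N_t\) and all the other indices are proper divisors of \(N_t\).

Enumerate \(\Z^2\), and start with the trivial partition, with its one part unmarked. At step \(t\), let \(z\) be the first point lying in an unmarked part \(C\). Translate \(\mathcal P_t\) so that its part of index \(N_t\) contains \(z\). Replace \(C\) by its intersections with the parts of \(\mathcal P_t\), and mark the one containing \(z\). The index of \(C\) is coprime to \(N_t\), so these intersections are cosets and the indices multiply.

Unmarked parts remain after every step, and every point is eventually marked. The marked cosets therefore form an infinite partition of \(\Z^2\). The coset marked at step \(t\) is the only one of them whose index is divisible by \(N_t\). Hence no index divides another.
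\end{proof}

\begin{remark}\label{rem:six}
For the primes \(2\) and \(3\), no further coordinates are needed. Write \(\F_2^2=\{0,c_1,c_2,c_3\}\), and let \(L_0,\dots,L_3\) be the subgroups of order \(3\) of \(\F_3^2\). Then \(\F_2^2\times\F_3^2\) is partitioned by the following \(14\) cosets:
\begin{itemize}
\item the singleton \(\{(0,0)\}\), and \(\{0\}\times L\) for the two cosets \(L\ne L_0\) of \(L_0\);
\item \(\{c_i\}\times L_i\), for \(1\le i\le3\);
\item \((\F_2^2\setminus\{0,c_i\})\times\{y\}\), for \(1\le i\le3\) and \(y\in L_i\setminus\{0\}\);
\item \(\F_2^2\times\{y\}\), for \(y\in L_0\setminus\{0\}\).
\end{itemize}
\end{remark}

\section{Discussion}

Theorem~\ref{thm:main} is sharp for solvable groups. For other groups we have determined only the order of magnitude, and we have not tried to optimize \(c\). We expect that no loss is necessary.

\begin{conjecture}
Theorem~\ref{thm:main}(i) holds with \(c=1\).
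\end{conjecture}

By Corollary~\ref{cor:cost} and Lemma~\ref{lem:coarse}, this is true for every finite group all of whose composition factors satisfy \(f(|T|)<\mu(T)\). A general proof would have to allow for new cases of equality. Let \(\Alt(5)\) act transitively on six points, let \(B\) be a three-point orbit of a subgroup of order \(6\), and fix a point \(a\). Five of the ten images \(B'\) of \(B\) contain \(a\). The five corresponding cosets \(\{g:gB'=B\}\), together with the three cosets \(\{g:g(a)=b\}\), \(b\notin B\), partition \(\Alt(5)\). Their indices are \(10\) and \(6\), so \(k=8=1+f(30)\).

Theorem~\ref{thm:abelian} concerns infinite groups, where the auxiliary primes in \eqref{eq:block} are always available. Remark~\ref{rem:six} shows that they are not always needed.

\begin{problem}
Determine the finite abelian groups that have a coset partition with exactly one singleton.
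\end{problem}

Our finite examples contain many repeated subgroups. They therefore do not answer the question of Feldman, Propp, and Robins \cite{FPR} whether \(\Z^2\) has a nontrivial finite partition into cosets of distinct sublattices. They are also consistent with the Herzog--Sch\"onheim conjecture that \emph{some} index is repeated, which Menon \cite{Menon} recently proved for solvable groups and which remains open in general. What they show is that the repeated index cannot be required to be the largest one, even in an abelian group of rank two.

\end{document}
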